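\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[numbers]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FC}{\mathbf{F}}
\newcommand{\FG}{\mathscr{F}}
\newcommand{\ez}{\varepsilon_0}
\newcommand{\DTime}{\textsc{DTime}}

\begin{document}
\title{Strictness Beyond Elementary: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Schmitz's theorem that the
fast-growing complexity classes form a strict hierarchy. We write
ordinals as words, so that passing to an element of a fundamental
sequence amounts to repeating a suffix. This observation provides both
the growth estimates and the clock needed for diagonalisation. Along
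the way it shows that every fast-growing function of index below $\ez$
is time constructible.

\smallskip\noindent\textsc{Key Words.} Fast-growing complexity,
hierarchy theorem, time constructibility
\end{abstract}
\maketitle

\section{Introduction}

\emph{Hierarchy theorems} turn completeness results into unconditional
lower bounds. Above the elementary problems, completeness is usually
stated for the classes $\FC_\alpha$ of Schmitz~\cite{schmitz}, among
them $\textsc{Tower}=\FC_3$ and $\textsc{Ack}=\FC_\omega$; see
\cite{nested} for a recent example. The hierarchy theorem for these
classes is the Strictness Theorem \cite[Theorem~5.3]{schmitz}. Writing
$\FC_\beta^c$ for the variant of $\FC_\beta$ whose time bound applies
the fast-growing function $F_\beta$ a total of $c$ times, it states
that
\[
  \FC_\beta^c\subsetneq\FC_\beta^{c+1}\subsetneq\FC_\alpha
  \qquad\text{for all $c\geq 1$ and $2\leq\beta<\alpha\leq\ez$.}
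\]

\subsubsection*{The Known Proof}
The diagonalisation behind this theorem is routine. The work lies in
showing that the diagonalising machine can compute its own clock, and
that its overhead does not take it out of the class.

Schmitz's proof, the only one we know of, settles the first point
\cite[Theorem~5.1]{schmitz} by running computations of Hardy functions.
It bounds their length by Cicho\'n functions, and the size of their
ordinals by slow-growing functions. It settles the second point
\cite[Lemma~4.6]{schmitz} by comparing compositions of Hardy functions
with natural sums of ordinals. Both parts depend on a family of
pointwise orderings, whose properties are quoted from Schwichtenberg
and Wainer~\cite{sw}, and the proof also quotes domination results of
L\"ob and Wainer~\cite{lw}.

\subsubsection*{Our Contribution}
We prove the same theorem without any auxiliary hierarchy, pointwise
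ordering, or natural sum, and without quoting any result on
subrecursive functions. In the notation of Kirby and Paris's hydra
battle~\cite{kp} flattened into words, a limit ordinal and its
fundamental sequence read
\[
  u\,k\,v\,(k{+}1)\qquad\text{and}\qquad u\,(kv)^{x+1}.
\]
We use this formula twice.
\begin{itemize}
\item \emph{Only the last letter is lost.} Hence the fast-growing
  functions are monotone along prefixes. The required growth estimates
  follow by short inductions (Section~\ref{sec-words}). One of them,
  $(F_\beta^c(x))^2\leq F_\beta^c(3x)$, absorbs all the overhead.
\item \emph{The word gets longer.} Hence the work spent in evaluating
  $F_\beta^c(x)$ can be charged to the final value, and the clock is
  computable in time linear in that value (Section~\ref{sec-strict}).
\end{itemize}
The only outside fact we use is that Turing machines can be simulated
in polynomial time. The origins of the ingredients are discussed in
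Sections~\ref{sub-disc1} and~\ref{sub-disc2}. Appendix~\ref{app-rel},
which the proof does not need, recovers the relativised form of
Schmitz's constructibility theorem.

\section{Fast-Growing Complexity Classes}\label{sec-def}

This section fixes the definitions, which are those of~\cite{schmitz}.
For $f,g\colon\mathbb N\to\mathbb N$, we write $f\leq g$ if
$f(x)\leq g(x)$ for all $x$. The \emph{iterates} of $f$ are its
$c$-fold compositions $f^c$ with $c\geq 1$.

\subsection{Ordinals and Fundamental Sequences}
An ordinal $0<\alpha<\ez$ has a unique Cantor normal form
$\omega^{\alpha_1}+\cdots+\omega^{\alpha_m}$ with
$\alpha>\alpha_1\geq\cdots\geq\alpha_m$. When we decompose an ordinal
as $\gamma+\omega^\beta$, the term $\omega^\beta$ is the last one of
this sum and $\gamma$ collects the others. Each limit ordinal $\lambda$
is the supremum of a strictly increasing sequence
$(\lambda(x))_{x\in\mathbb N}$, given by
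\begin{equation}\label{eq-fund}
  (\gamma+\omega^{\delta+1})(x)=\gamma+\omega^\delta\cdot(x+1),\qquad
  (\gamma+\omega^{\mu})(x)=\gamma+\omega^{\mu(x)}\quad
  \text{($\mu$ a limit)},
\end{equation}
and by $\ez(0)=\omega$ and $\ez(x+1)=\omega^{\ez(x)}$. The right-hand
sides in \eqref{eq-fund} are again in normal form, since the last
exponent has decreased.

\subsection{Functions and Classes}
The \emph{fast-growing functions} $(F_\alpha)_{\alpha\leq\ez}$ are
\[
  F_0(x)=x+1,\qquad F_{\delta+1}(x)=F_\delta^{x+1}(x),\qquad
  F_\lambda(x)=F_{\lambda(x)}(x).
\]
Thus $F_1(x)=2x+1$ and $F_2(x)=2^{x+1}(x+1)-1$. An immediate induction
shows that every $F_\alpha$ is \emph{expansive}: $F_\alpha(x)>x$ for
all $x$.

The class $\FG_\alpha$ is generated from zero, addition, the
projections, and $F_\alpha$, by substitution and limited primitive
recursion \cite[\S5.3.1]{schmitz}. A primitive recursion is
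\emph{limited} if its result $f$ satisfies
$f(\vec x)\leq g(\max\vec x)$ for some $g$ already in the class. Each
$\FG_\alpha$ contains the affine functions $n\mapsto an+b$ with
$a,b\in\mathbb N$. Put $\FG_{<\alpha}=\bigcup_{\eta<\alpha}\FG_\eta$
and, for $c\geq 1$,
\[
  \FC_\alpha^c=\bigcup_{p\in\FG_{<\alpha}}
  \DTime\bigl(F_\alpha^c(p(n))\bigr),\qquad \FC_\alpha=\FC_\alpha^1.
\]
Here $p$ is unary, and $\DTime(t(n))$ consists of the languages decided
by a deterministic multitape Turing machine within $t(n)$ steps on
inputs of length~$n$. Allowing $O(t(n))$ steps makes no difference
(Remark~\ref{rem-model}).

\section{Ordinals as Words}\label{sec-words}

We first describe fundamental sequences on words
(Section~\ref{sub-code}), then deduce everything we need about the
growth of $F_\alpha$ (Section~\ref{sub-growth}). All ordinals in this
section are below $\ez$.

\subsection{Encoding}\label{sub-code}
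For a word $w$ whose letters are natural numbers, let $w^+$ be the
result of adding one to each letter. The \emph{code} of an ordinal is
defined by
\[
  [0]=\epsilon,\qquad [\gamma+\omega^\beta]=[\gamma]\,0\,[\beta]^+,
\]
where $\epsilon$ is the empty word. For instance $[\delta+1]=[\delta]0$,
$[\omega]=01$, $[\omega^2]=011$, and $[\omega^{\omega+1}]=0121$.
Cutting a code before each letter $0$ recovers the terms of the normal
form, so distinct ordinals have distinct codes.

\begin{lemma}\label{lem-shape}
For each limit ordinal $\lambda$ there are words $u,v$ and a letter
$k$, smaller than all the letters of $v$, such that
\[
  [\lambda]=u\,k\,v\,(k{+}1)\qquad\text{and}\qquad
  [\lambda(x)]=u\,(kv)^{x+1}\quad\text{for all $x$.}
\]
\end{lemma}
\begin{proof}
By induction, following \eqref{eq-fund}. If
$\lambda=\gamma+\omega^{\delta+1}$, take $u=[\gamma]$, $k=0$, and
$v=[\delta]^+$. If $\lambda=\gamma+\omega^\mu$ for a limit $\mu$ with
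decomposition $u_1,k_1,v_1$, take $u=[\gamma]\,0\,u_1^+$, $k=k_1+1$,
and $v=v_1^+$.
\end{proof}

\begin{lemma}\label{lem-prefix}
If $[\gamma]$ is a prefix of $[\alpha]$, then $F_\gamma\leq F_\alpha$.
\end{lemma}
\begin{proof}
By induction on $\alpha$. We may assume that the prefix is proper. Fix
$x$. If $\alpha=\delta+1$, then $[\gamma]$ is a prefix of $[\delta]$,
so $F_\gamma(x)\leq F_\delta(x)\leq F_\delta^{x+1}(x)=F_\alpha(x)$. If
$\alpha$ is a limit, then $[\gamma]$ is a prefix of the word $ukv$ of
Lemma~\ref{lem-shape}, and hence of $[\alpha(x)]$. So
$F_\gamma(x)\leq F_{\alpha(x)}(x)=F_\alpha(x)$.
\end{proof}

\subsection{Growth}\label{sub-growth}
Successors and limits can now be handled together. Given $\alpha>0$,
let
\[
  \Phi_x=F_\delta^{x+1}\quad\text{if $\alpha=\delta+1$},\qquad
  \Phi_x=F_{\alpha(x)}\quad\text{if $\alpha$ is a limit}.
\]
Each $\Phi_x$ is an iterate of some $F_\delta$ with $\delta<\alpha$.
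Moreover $\Phi_0\leq\Phi_1\leq\cdots$. For a successor this is
expansiveness, and for a limit it is Lemma~\ref{lem-prefix}, since
$[\alpha(x)]$ is a prefix of $[\alpha(x+1)]$ by Lemma~\ref{lem-shape}.
Therefore
\begin{equation}\label{eq-key}
  F_\alpha(x)=\Phi_x(x),\qquad\text{and}\qquad
  \Phi_x(y)\leq F_\alpha(y)\quad\text{whenever $x\leq y$.}
\end{equation}

\begin{lemma}\label{lem-growth}
For every $\alpha$ and every $c\geq 1$:
\begin{enumerate}
\item[(i)] $F_\alpha$ is strictly increasing;
\item[(ii)] if $\gamma<\alpha$, then $F_\gamma^c(y)\leq F_\alpha(y)$
  for all sufficiently large $y$;
\item[(iii)] if $\alpha\geq 2$ and $x\geq 2$, then
  $\bigl(F_\alpha^c(x)\bigr)^2\leq F_\alpha^c(3x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each item is proved by induction on $\alpha$, for all $c$ at once.

(i) This is clear for $\alpha=0$. For $\alpha>0$ and $x<y$, the
induction hypothesis and \eqref{eq-key} give
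$F_\alpha(x)=\Phi_x(x)<\Phi_x(y)\leq F_\alpha(y)$.

(ii) By \eqref{eq-key}, it suffices to find one $x$ such that
$F_\gamma^c(y)\leq\Phi_x(y)$ for all large $y$. If $\alpha=\gamma+1$,
take $x=c-1$. Otherwise some $\Phi_x$ is an iterate of an $F_\delta$
with $\gamma<\delta<\alpha$, and the induction hypothesis gives
$F_\gamma^c(y)\leq F_\delta(y)\leq\Phi_x(y)$ for all large $y$.

(iii) Start with $c=1$. For $\alpha=2$,
\[
  \bigl(F_2(x)\bigr)^2<2^{2x+1}(x+1)(2x+2)
  \leq 2^{2x+1}\,2^x\,(3x+1)=F_2(3x)+1.
\]
For $\alpha>2$, the function $\Phi_x$ is an iterate of an $F_\delta$
with $2\leq\delta<\alpha$ (for a limit, $\alpha(x)\geq x\geq 2$). The
induction hypothesis and \eqref{eq-key} give
\[
  \bigl(F_\alpha(x)\bigr)^2=\bigl(\Phi_x(x)\bigr)^2
  \leq\Phi_x(3x)\leq F_\alpha(3x).
\]
To pass from $c$ to $c+1$, put $z=F_\alpha^c(x)\geq 3$. Then
$3z\leq z^2\leq F_\alpha^c(3x)$, so the case $c=1$ and (i) give
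$(F_\alpha(z))^2\leq F_\alpha(3z)\leq F_\alpha^{c+1}(3x)$.
\end{proof}

\begin{corollary}\label{cor-dom}
If $\beta\geq 2$ and $p\in\FG_{<\beta}$ is unary, then
$p(n)\leq F_\beta(n)$ for all sufficiently large $n$.
\end{corollary}
\begin{proof}
Let $p\in\FG_\eta$ with $\eta<\beta$, and put
$\gamma=\max(\eta,1)<\beta$. By Lemma~\ref{lem-growth}(ii), it suffices
to show that each $f\in\FG_\eta$ satisfies
$f(\vec x)\leq F_\gamma^d(\max\vec x)$ for some $d$. For the initial
functions $d=1$ works, because $x_1+x_2\leq F_1(\max\vec x)$ and, by
Lemma~\ref{lem-prefix}, $F_0\leq F_1\leq F_\gamma$. For a substitution,
add the exponent of the outer function to the largest exponent of the
inner ones and use Lemma~\ref{lem-growth}(i). For a limited recursion,
keep the exponent of the bounding function.
\end{proof}

\subsection{Discussion}\label{sub-disc1}
The encoding is not new. The word $[\alpha]$ lists in preorder the
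depths of the nodes in the forest of $\alpha$, and
Lemma~\ref{lem-shape} describes the move of Kirby and Paris~\cite{kp}
at the rightmost head of a hydra. Beklemishev's worms~\cite{worm}
follow a very similar rule. We also recall the present rule from the
recreational literature on large numbers, where it is attributed to
Bashicu as the ``primitive sequence system.''

Lemma~\ref{lem-prefix} plays the part of the Bachmann property, whose
use for monotonicity is classical~\cite{schmidt,bcw}. Items (i) and
(ii) of Lemma~\ref{lem-growth} and Corollary~\ref{cor-dom} go back to
L\"ob and Wainer~\cite{lw}, and are reproved here to keep the argument
self-contained. Item (iii) is our replacement for
\cite[Lemma~4.6]{schmitz}.

\section{Strictness}\label{sec-strict}

We build the clock in Section~\ref{sub-clock} and diagonalise in
Section~\ref{sub-diag}.

\subsection{Time Constructibility}\label{sub-clock}

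\begin{proposition}\label{prop-clock}
Fix $\beta<\ez$ and $c\geq 1$. There is a multitape Turing machine
that, given $x\geq 2$ in unary, writes $N=F_\beta^c(x)$ in unary within
$O(N)$ steps.
\end{proposition}
\begin{proof}
Add a letter $-1$, written $\#$, to the alphabet. We rewrite pairs made
of a word and a counter by the rules
\begin{align}
  (w\,\#,\;y)&\to(w,\;y+1),\tag{R1}\label{R1}\\
  (u\,k\,v\,(k{+}1),\;y)&\to(u\,(kv)^{y+1},\;y),\tag{R2}\label{R2}
\end{align}
where $k\geq-1$ is smaller than all the letters of $v$. The rewriting
is deterministic: the last letter selects the rule and $k$, and the
factor $kv$ starts at the last occurrence of $k$.

\emph{Correctness.} For all $w$ and $y$, we have
\[
  (w\,\#[\alpha],\;y)\to^*(w,\;F_\alpha(y)),
\]
by induction on $\alpha$. For $\alpha=0$ this is \eqref{R1}. For
$\alpha=\delta+1$, rule \eqref{R2} with $k=-1$ turns $w\,\#[\delta]0$
into $w\,(\#[\delta])^{y+1}$, and we apply the induction hypothesis
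$y+1$ times. For a limit $\alpha$, rule \eqref{R2} produces
$w\,\#[\alpha(y)]$ by Lemma~\ref{lem-shape}, and we apply it once.
Hence the run from $((\#[\beta])^c,x)$ ends in $(\epsilon,N)$.

\emph{Cost.} Give $(w,y)$ the \emph{weight} $|w|+2y$. Rule \eqref{R1}
raises the weight by $1$. Since $y\geq 2$ throughout the run, rule
\eqref{R2} raises it by
\[
  y\,|kv|-1\;\geq\;\tfrac12\,y\,|kv|.
\]
No rule creates a new letter, so the run uses a fixed finite alphabet.
Keep the word on one tape and the unary counter on another, with both
heads at the right end. Then \eqref{R1} takes $O(1)$ steps. For
\eqref{R2}, erase the last letter, copy the suffix $kv$ to a scratch
tape, append one copy of it for each cell of the counter, then clear
the scratch tape and return the heads. This takes $O(y\,|kv|)$ steps.

Thus each rule costs at most a constant times the weight it adds. The
final weight is $2N$, so the whole run costs $O(N)$, as does setting up
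the tapes.
\end{proof}

For example, $F_1(2)=5$ is computed by the following run, with weights
$6,7,8,9,10$:
\[
  (\#0,2)\to(\#\#\#,2)\to(\#\#,3)\to(\#,4)\to(\epsilon,5).
\]

\subsection{Diagonalisation}\label{sub-diag}
Fix a standard description $w\mapsto M_w$, by binary words, of the
deterministic multitape machines with binary input. We use its two
usual properties. Every machine has arbitrarily long descriptions, and
one can decide in time polynomial in $|w|+t$ whether $M_w$ rejects $w$
within $t$ steps.

\begin{theorem}[Strictness {\cite[Theorem~5.3]{schmitz}}]\label{th-main}
If $c\geq 1$ and $2\leq\beta<\alpha\leq\ez$, then
\[
  \FC_\beta^c\subsetneq\FC_\beta^{c+1}\subsetneq\FC_\alpha.
\]
\end{theorem}
\begin{proof}
By Corollary~\ref{cor-dom} and Lemma~\ref{lem-growth}(i), if
$p\in\FG_{<\beta}$, then
\begin{equation}\label{eq-eventual}
  F_\beta^c(p(n))\leq F_\beta^{c+1}(n)\qquad
  \text{for all sufficiently large $n$.}
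\end{equation}

\emph{Inclusions.} Expansiveness gives
$\FC_\beta^c\subseteq\FC_\beta^{c+1}$. By \eqref{eq-eventual}, a time
bound $F_\beta^c(p(n))$ is everywhere at most
$q(n)=F_\beta^{c+1}(n)+b$ for some constant $b$. Since
$q\in\FG_\beta\subseteq\FG_{<\alpha}$ and $q(n)<F_\alpha(q(n))$, we
obtain $\FC_\beta^c\subseteq\FC_\alpha$.

\emph{Separation.} Let $T(n)=F_\beta^{c+1}(n+2)$ and
\[
  D=\{\,w\in\{0,1\}^*\mid M_w\text{ rejects $w$ within $T(|w|)$
  steps}\,\}.
\]
To decide $D$ on an input of length $n$, compute $T(n)$ by
Proposition~\ref{prop-clock} and simulate. As $T(n)>n+2$, this takes at
most $T(n)^{2^j}$ steps for some constant $j$. Applying
Lemma~\ref{lem-growth}(iii) $j$ times, we get
\[
  T(n)^{2^j}\leq F_\beta^{c+1}\bigl(3^j(n+2)\bigr).
\]
The argument on the right is affine in $n$, so $D\in\FC_\beta^{c+1}$.

Suppose that a machine $M$ decides $D$ in time $F_\beta^c(p(n))$ with
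$p\in\FG_{<\beta}$. By \eqref{eq-eventual}, $M$ halts within $T(|w|)$
steps on a sufficiently long description $w$ of itself. Then $w\in D$
if and only if $M$ rejects $w$, that is, if and only if $w\notin D$.
This contradiction shows that $D\notin\FC_\beta^c$.

Both parts hold for every $c\geq 1$, so
$\FC_\beta^c\subsetneq\FC_\beta^{c+1}\subsetneq\FC_\beta^{c+2}
\subseteq\FC_\alpha$.
\end{proof}

\begin{remark}\label{rem-model}
By Lemma~\ref{lem-growth}(iii), any polynomial in $F_\beta^c(p(n))$ is
at most $F_\beta^c(3^j(p(n)+2))$ for some $j$, and $3^j(p+2)$ lies in
$\FG_{<\beta}$ whenever $p$ does. For $2\leq\beta<\ez$, the class
$\FC_\beta^c$ is therefore unaffected by constant factors in the time
bound, or by a change to any polynomially equivalent machine model.
\end{remark}

\subsection{Discussion}\label{sub-disc2}
The language $D$ is the usual one from the time hierarchy theorem of
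Hartmanis and Stearns~\cite{hs}.

The closest predecessor of Proposition~\ref{prop-clock}, besides
\cite[Theorem~5.1]{schmitz}, is Sommer's $\Delta_0$ definition of the
graph of the fast-growing functions \cite[\S5.2]{sommer}; see also
Freund's account \cite[\S2]{freund}. Sommer also evaluates nested
expressions $F_{\alpha_1}^{i_1}(\cdots F_{\alpha_m}^{i_m}(x)\cdots)$,
and bounds a refined encoding of the entire computation by a polynomial
in its result. Relating a norm on ordinals to the values of a hierarchy
is also a theme of Buchholz, Cichon, and Weiermann~\cite{bcw}. What we
add is the weight $|w|+2y$, which controls the number of steps and the
size of the ordinals at once, and makes any such refinement
unnecessary.

The clock of~\cite{schmitz} comes with an elementary overhead. The
class $\FG_{<\beta}$ absorbs this when $\beta\geq 3$, but $\FG_{<2}$
contains only linearly bounded functions, so that approach needs a
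separate word about $\beta=2$. Our overhead is polynomial, and the same
proof covers all $\beta\geq 2$.

\section{Concluding Remarks}

The ordinals met while evaluating $F_\beta(x)$ need no independent size
estimate, because each of their letters is eventually paid for by an
increment of the counter. Together with monotonicity along prefixes,
this reduces the Strictness Theorem to the textbook diagonal argument.
Schmitz's consequences of the theorem, such as the absence of complete
problems for the primitive-recursive and multiply-recursive classes,
follow as in \cite[\S5.2]{schmitz}. We have not revisited the
robustness results of \cite[\S4]{schmitz} beyond
Remark~\ref{rem-model}; the proof above does not use them.

\appendix
\section{Relativised Functions}\label{app-rel}

For a strictly increasing $h\colon\mathbb N\to\mathbb N$, define
$F_{h,\alpha}$ like $F_\alpha$, but starting from $F_{h,0}=h$. Taking
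$e$ elementary in the next statement gives \cite[Theorem~5.1]{schmitz}.

\begin{proposition}
Let $h$ be strictly increasing and computable in time $e(h(x))$, with
$e$ nondecreasing. For fixed $\alpha<\ez$, the value
$N=F_{h,\alpha}(x)$ is computable in time polynomial in $N+e(N)$.
\end{proposition}
\begin{proof}
Tabulate the cases $x<2$, and otherwise compute $h(x)$. If $h(x)=x$,
then $N=x$ by induction on $\alpha$. If not, then $h(y)>y$ for all
$y\geq x$. Replace \eqref{R1} by $(w\,\#,y)\to(w,h(y))$. As in
Proposition~\ref{prop-clock}, the run from $(\#[\alpha],x)$ ends in
$(\epsilon,N)$. The new rule raises the weight by
$2(h(y)-y)-1\geq 1$. Hence the run applies at most $2N$ rules, to words
of length at most $2N$. Every value of $h$ that we compute occurs as a
counter, so it is at most $N$ and costs at most $e(N)$ steps.
\end{proof}

\end{document}
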